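\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Well-posedness of a two-phase flow with singular energy]
{Regularity, energy identity and planar uniqueness for a two-phase flow with singular energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{asm}{Assumption}
\newtheorem{dfn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\wass}{\mathbf W}
\newcommand{\dst}{\mathbf d}
\newcommand{\nrg}{\mathbf E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\nml}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{H^2_{\nml}}
\newcommand{\mob}{\mathfrak m}

\begin{document}

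\begin{abstract}
  We study a model for the demixing of two phases that move with separate fluxes
  and together fill a domain in two or three dimensions.
  The gradient part of the free energy may be singular at the pure phases.
  Canc\`es and Matthes constructed weak solutions when the domain is convex
  and the gradient energy is convex and symmetric.
  We prove existence on arbitrary smooth bounded domains,
  for a larger class of energies that need not be convex or symmetric.
  We then show that every weak solution of finite kinetic energy
  obeys an estimate of third order and satisfies the energy balance with equality.

  For the Flory-Huggins-de Gennes energy, the estimate bounds the square roots of the volume fractions in $L^2_tH^3_x$.
  In the plane, we deduce that weak solutions are unique
  and depend on the initial datum in a Lipschitz way with respect to the Hellinger distance.
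  This holds for all data of finite energy, including those that contain pure phases.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about existence, regularity and uniqueness of solutions to the system
\begin{subequations}
  \label{eq:eqs}
  \begin{align}
    \partial_tc_i &= \dv(m_ic_i\nabla\mu_i),\qquad i=1,2,\\
    c_1+c_2&=1,\\
    \mu_1-\mu_2&=-f'(c_1)\Delta f(c_1)+V'(c_1)
  \end{align}
\end{subequations}
for two volume fractions $c_1,c_2\ge0$.
It is posed on a bounded connected open set $\Omega\subset\R^d$, $d\in\{2,3\}$, with smooth boundary,
and is complemented by
\begin{align}
  \label{eq:bc}
  \nml\cdot(c_i\nabla\mu_i)=\nml\cdot\nabla c_i=0\quad\text{on $\partial\Omega$},
  \qquad c_1(0)=c^0.
\end{align}
The mobilities $m_1,m_2$ are positive constants, and $V\in C^2([0,1])$ is non-negative;
the usual choice is $V(r)=\frac\chi2r(1-r)$.
With the abbreviations $M(r)=r(1-r)$ and $\sigma(r)=1-2r$, our hypothesis on $f$ reads as follows.
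\begin{asm}
  \label{asm}
  The function $f\in C([0,1])\cap C^\infty((0,1))$ satisfies $\inf f'>0$, and
  \begin{align}
    \label{eq:beta}
    \beta:=-4M\frac{f''}{f'}-\sigma
    \qquad\text{obeys}\qquad
    \beta_*:=\sup_{(0,1)}|\beta|<\frac{10}7.
  \end{align}
\end{asm}
Canc\`es and Matthes \cite[Theorem 1]{CM} proved the existence of weak solutions
for convex $\Omega$, and for point-symmetric $f$ such that $g=1/(f')^2$ is concave and vanishes at $0$ and $1$.
All these $f$ are covered by Assumption \ref{asm}.
Indeed, a positive concave $g$ is bounded, and its tangents are non-negative at $0$ and $1$.
Hence $-r\le Mg'/g\le1-r$, and so $\beta=2Mg'/g-\sigma$ takes values in $[-1,1]$.
Also admitted is $f'=M^{\gamma-1}$ with $\frac{11}{28}<\gamma\le1$, for which $\beta=(3-4\gamma)\sigma$.
Here $\gamma=1$ is the Cahn-Hilliard case, and concavity of $g$ fails for $\gamma<\frac12$.

The most important example is de Gennes' coefficient for polymer blends \cite{dG,OE},
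\begin{align}
  \label{eq:dG}
  f'(r)^2=\frac{\kappa_1}r+\frac{\kappa_2}{1-r},\qquad \kappa_1,\kappa_2>0.
\end{align}
It has a concave $g$.
For $\kappa_1=\kappa_2=1$ one obtains $f(r)=\arcsin(2r-1)$, the primary example of \cite{CM}.

\subsection{Known results on the non-local and the local dynamics}
In \eqref{eq:eqs}, the total flux $m_1c_1\nabla\mu_1+m_2c_2\nabla\mu_2$ is solenoidal,
and the associated pressure makes the dynamics non-local \cite{OE}.
Weak solutions were constructed in \cite{CMN} for affine $f$, and in \cite{CM} for singular $f$.
If the total flux is required to vanish, one arrives instead at a local Cahn-Hilliard equation with degenerate mobility.
For that equation, with de Gennes' coefficient and a logarithmic potential,
Conti, Giorgini and Ricchi \cite{CGR} recently obtained weak solutions with an energy inequality on general smooth domains.
Their solutions have $f(c_1)\in L^2_tH^2_x$, and $f(c_1)\in L^4_tH^2_x$ if $\Omega$ is convex.
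They list uniqueness for degenerate mobilities as an open problem.
For systems with Dirichlet energy and without volume constraint,
Heinze, Hopf and Liero \cite{HHL} prove existence with an energy inequality on non-convex domains,
and uniqueness as long as a regular, strictly positive solution exists.

More is known for the scalar Derrida-Lebowitz-Speer-Spohn (DLSS) equation,
which is the one-phase counterpart of \eqref{eq:eqs}\&\eqref{eq:dG} and has no pressure.
Its flow contracts the Hellinger distance.
This is the basis of the uniqueness theorems of Fischer \cite{F} and of Matthes, Savar\'e and Schlichting \cite{MSS}.
For \eqref{eq:eqs}, we know of no earlier result on third derivatives, on the energy identity, or on uniqueness.

\subsection{Gradient flow structure and estimates}
From now on, we write $c=c_1$, $F=f(c)$ and $P=\{0<c<1\}$.
The functions $M,\sigma,\beta,f'$ are evaluated at $c$ unless another argument is shown.
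Formally, \eqref{eq:eqs} is the gradient flow of the energy $\nrg$ in the metric $\dst$, see \cite{CMN,CM}, where
\begin{align*}
  \nrg(c)=\int_\Omega\Big[\frac12|\nabla F|^2+V(c)\Big]\dd x,
  \qquad
  \dst(c,\tilde c)^2=\frac{\wass(c,\tilde c)^2}{m_1}+\frac{\wass(1-c,1-\tilde c)^2}{m_2},
\end{align*}
and $\wass$ is the $L^2$-Wasserstein distance.
The energy is dissipated at the rate $\sum_im_i\int c_i|\nabla\mu_i|^2$.
Our central estimate says that this rate alone controls
\begin{align}
  \label{eq:R}
  \cR(c):=\int_P\left[M(f')^2|\nabla\Delta F|^2+\frac{|\nabla F|^2|\nabla^2F|^2}{M}
  +\frac{|\nabla F|^6}{M^3(f')^2}\right]\dd x.
\end{align}
This is an analogue of the inequalities of Bernis and Gr\"un for thin films, see \cite{G}.
As in \cite{JM,CM}, the proof adds a divergence to the integrand so that a pointwise positive form appears.
We use one vector field that gives positivity for three different weights.
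That allows us to truncate the weight,
and so to treat functions that reach the pure phases and are only known to satisfy $F\in H^2$.
The estimate replaces the entropy estimate of \cite{CM} as the source of compactness.
Bounds of second order have been derived from the energy dissipation in \cite{CGR,GHL,HHL}.

For uniqueness we start from the Hellinger computation for the DLSS equation \cite{F,MSS}.
The pressure produces an additional term without sign.
In the plane, the time integrability of $\cR$ is just enough to control it.

\subsection{Formulation of the equations}
Let $\Hn$ be the space of functions in $H^2(\Omega)$ with vanishing normal derivative,
and let $\Omega_T=(0,T)\times\Omega$.
\begin{dfn}
  \label{dfn}
  A \emph{weak solution} consists of measurable functions $c,\mu_1,\mu_2$ on $\R_{\ge0}\times\Omega$, with $0\le c\le1$,
  such that the following holds for $c_1=c$, $c_2=1-c$ and every $T>0$.
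  \begin{itemize}
  \item $c\in C([0,T];L^2)$, $F\in L^\infty(0,T;H^1)\cap L^2(0,T;\Hn)$,
    and $\bar\mu:=c_1\mu_1+c_2\mu_2\in L^{3/2}(\Omega_T)$.
  \item $\mu_1-\mu_2=\nu:=-f'\Delta F+V'(c)$ a.e., where $f'\Delta F:=0$ outside of $P$.
  \item There are $w_i\in L^2(\Omega_T;\R^d)$, vanishing on $\{c_i=0\}$, with
    \begin{gather}
      \label{eq:flux}
      \sqrt{c_i}\,w_i=\nabla(c_i\mu_i)-\mu_i\nabla c_i\quad\text{in the sense of distributions},\\
      \label{eq:cont}
      \int_0^\infty\!\!\int_\Omega\big[c_i\partial_t\xi-m_i\sqrt{c_i}\,w_i\cdot\nabla\xi\big]\dd x\dd t=0
      \quad\text{for all $\xi\in C_c^\infty(\R_{>0}\times\overline\Omega)$}.
    \end{gather}
  \end{itemize}
\end{dfn}
The field $w_i$ stands for $\sqrt{c_i}\nabla\mu_i$, so the last item requires finite kinetic energy.
Note that
\begin{align}
  \label{eq:mu}
  \mu_1=\bar\mu+c_2\nu,\qquad \mu_2=\bar\mu-c_1\nu,\qquad \nu\nabla c=-\Delta F\nabla F+V'(c)\nabla c.
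\end{align}
By Lemma \ref{lem:f} in the appendix, $Mf'$ is bounded, $\nabla c\in L^4(\Omega_T)$, and $c(t)\in\Hn$ for a.e.\ $t$.
Hence $c_i\mu_i$ and $\mu_i\nabla c_i$ are integrable, and \eqref{eq:flux} is meaningful.

In the setting of \cite{CM}, one factorizes $1/f'(r)=\omega(r)\omega(1-r)$, puts $\alpha(r)=r/\omega(r)$,
and works with $q_i=\omega(c_i)\mu_i$.
Then
\begin{gather*}
  c_i\mu_i=\alpha(c_i)q_i,\qquad \mu_i\nabla c_i=\omega(1-c_i)q_i\nabla f(c_i),\\
  q_1=\omega(c_1)\big(\bar\mu+c_2V'(c)\big)-\alpha(c_2)\Delta F,\qquad
  q_2=\omega(c_2)\big(\bar\mu-c_1V'(c)\big)+\alpha(c_1)\Delta F.
\end{gather*}
Inserting \eqref{eq:flux} into \eqref{eq:cont} thus gives the weak formulation of \cite[Theorem 1]{CM}.
Finite kinetic energy is not part of the statement of that theorem.
The solutions constructed in its proof do satisfy Definition \ref{dfn}, however:
\eqref{eq:flux} holds for the approximations used there, with $w_i$ bounded in $L^2(\Omega_T)$,
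and it passes to the limit by the convergences shown there.

\subsection{Main result}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\|w\|^2=\|w_1\|^2+\|w_2\|^2$.
\begin{thm}
  \label{thm:main}
  Let $d\in\{2,3\}$, and let Assumption \ref{asm} hold.
  There is a constant $C$, depending only on $\Omega,f,V,m_1,m_2$, for which the following is true.
  \begin{itemize}
  \item[(a)] \emph{Existence.}
    For each $c^0:\Omega\to[0,1]$ with $f(c^0)\in H^1(\Omega)$, there is a weak solution with $c(0)=c^0$.
  \item[(b)] \emph{Regularity.}
    Every weak solution satisfies
    \begin{align}
      \label{eq:reg}
      \cR(c)+\|\nabla\bar\mu\|^2\le C\big(1+\|w\|^2\big)\quad\text{at a.e.\ $t>0$}.
    \end{align}
    If $f$ is given by \eqref{eq:dG}, then $F,\sqrt{c_1},\sqrt{c_2}\in L^2(0,T;H^3(\Omega))$ for all $T>0$.
  \item[(c)] \emph{Energy identity.}
    Every weak solution satisfies
    \begin{align}
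      \label{eq:EI}
      \nrg(c(t))+\int_0^t\big(m_1\|w_1\|^2+m_2\|w_2\|^2\big)\dd t'=\nrg(c(0))\quad\text{for all $t\ge0$}.
    \end{align}
    Moreover, $F$ is a bounded continuous curve in $H^1(\Omega)$,
    and $c$ is a $\frac14$-H\"older continuous curve in $L^2(\Omega)$.
  \item[(d)] \emph{Uniqueness.}
    Let $d=2$, and let $f$ be given by \eqref{eq:dG}.
    Then any two weak solutions $c$ and $\tilde c$ satisfy, for all $t\ge0$,
    \begin{align}
      \label{eq:stab}
      \sum_{i=1}^2\big\|\sqrt{c_i(t)}-\sqrt{\tilde c_i(t)}\big\|^2
      \le Ce^{C\left(t+\nrg(c(0))+\nrg(\tilde c(0))\right)}\sum_{i=1}^2\big\|\sqrt{c_i(0)}-\sqrt{\tilde c_i(0)}\big\|^2.
    \end{align}
    In particular, $c$ is determined by its initial value.
  \end{itemize}
\end{thm}
Parts (a) and (c) contain \cite[Theorem 1]{CM}.
In the situation of (d), the solution of \cite{CM} coincides with ours and does not depend on the choice of a subsequence.
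We make no claim about uniqueness for $d=3$ or for other $f$, nor about optimality of the constant $10/7$.

\subsection{Plan of the paper}
Section \ref{sct:prelim} lists the standard tools that we use.
The estimate of third order is proved in Section \ref{sct:third}.
It is applied to a minimizing movement scheme in Section \ref{sct:mm}, which gives (a),
and to arbitrary weak solutions in Section \ref{sct:energy}, which gives \eqref{eq:reg} and (c).
Section \ref{sct:dG} contains further estimates for de Gennes' energy and completes (b).
Part (d) is shown in Section \ref{sct:unique}.

\subsection{Notation}
Unless stated otherwise, constants $C$ depend only on $\Omega,f,V,m_1,m_2$.
Matrices carry the Frobenius norm.
On $P$, we set
\begin{align*}
  \lambda=\frac1{Mf'},\qquad k=\lambda|\nabla F|^2,\qquad N=\big(|\nabla^2F|^2+k^2\big)^{1/2},
\end{align*}
so that the last two terms in \eqref{eq:R} add up to $|\nabla F|^2N^2/M$.
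Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$.
The cut-off $\zeta_\delta(r)=\zeta(M(r)/\delta)$ satisfies
\begin{align}
  \label{eq:cutoff}
  M|\zeta_\delta'|+M^2|\zeta_\delta''|\le C\,\mathbf 1_{\{\delta\le M\le2\delta\}}.
\end{align}

\section{Preliminaries on Sobolev functions and optimal transport}
\label{sct:prelim}
\subsection{Sobolev functions}
Since $d\le3$, we have $H^1\subset L^6$ and $H^2\subset C(\overline\Omega)$.
The weak derivatives of a Sobolev function vanish a.e.\ on each of its level sets.
For $u\in\Hn$, elliptic regularity gives $\|\nabla u\|_{H^1}\le C\|\Delta u\|$.
If also $\Delta u\in H^1$, then $\|\nabla u\|_{H^2}\le C\|\nabla\Delta u\|$.
If $\Delta u$ is of class $H^1$ only near some point of $\overline\Omega$, then $u$ is of class $H^3$ near that point.

Let $u\in L^2(0,T;H^1)$ be bounded, possibly vector-valued, with $\partial_tu\in L^2(0,T;(H^1)')$.
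For $\Phi\in C^2$ and $\xi\in C^1(\overline\Omega)$, the function $t\mapsto\int_\Omega\Phi(u)\xi\dd x$ is absolutely continuous, and
\begin{align}
  \label{eq:chain}
  \ddt\int_\Omega\Phi(u)\xi\dd x=\langle\partial_tu,\Phi'(u)\xi\rangle.
\end{align}
This applies to weak solutions, since \eqref{eq:cont} means that, at a.e.\ $t$,
\begin{align}
  \label{eq:dual}
  \langle\partial_tc_i,\xi\rangle=-m_i\int_\Omega\sqrt{c_i}\,w_i\cdot\nabla\xi\dd x\quad\text{for all $\xi\in H^1(\Omega)$}.
\end{align}

\subsection{Kantorovich potentials}
The distance $\wass$ is taken for the cost $|x-y|^2$ of the ambient space $\R^d$.
The following facts do not need convexity of $\Omega$;
see \cite[Theorem 1.17, Propositions 7.17 and 7.18]{S}.
Let $\rho_0,\rho_1$ be bounded densities of equal mass.
The dual problem for $\frac12\wass(\rho_0,\rho_1)^2$ has a solution
whose first component $\varphi$ is Lipschitz with constant $\operatorname{diam}\Omega$, and
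\begin{align}
  \label{eq:push}
  (\mathrm{id}-\nabla\varphi)\#\rho_0=\rho_1,\qquad \wass(\rho_0,\rho_1)^2=\int_\Omega|\nabla\varphi|^2\rho_0\dd x.
\end{align}
By duality, $\wass(\cdot,\rho_1)^2$ is therefore Lipschitz with respect to the $L^1$-norm.
If $\inf\rho_0>0$, then $\varphi$ is unique up to a constant, and for bounded $\eta$ of zero mean,
\begin{align}
  \label{eq:firstvar}
  \frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\frac12\wass(\rho_0+s\eta,\rho_1)^2=\int_\Omega\varphi\eta\dd x.
\end{align}

\section{An a priori estimate of third order}
\label{sct:third}
In this section, $c:\Omega\to[0,1]$ does not depend on time, and $F=f(c)\in\Hn$.
Thus $c$ is continuous, $P$ is relatively open in $\overline\Omega$,
and $\|N\|_{L^2(P)}\le C\|\nabla^2F\|$ by Lemma \ref{lem:f}.
We assume that $f'\Delta F\in W^{1,1}_{\rm loc}(P\cap\Omega)$, and that
\begin{align*}
  \cD(c):=\int_PM\big|\nabla(f'\Delta F)\big|^2\dd x<\infty.
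\end{align*}
Near each point of $P$, we then have $f'\Delta F\in H^1$ and $1/f'\in W^{1,6}$,
hence $\Delta F\in H^1$ and $F\in H^3$.
\begin{prp}
  \label{prp:third}
  Under these hypotheses, $\cR(c)\le C(1+\cD(c))$.
\end{prp}
We first carry out the pointwise calculations, and then justify their integration.
By \eqref{eq:beta} and $4M=1-\sigma^2$, we have on $P$ that
\begin{equation}
  \label{eq:rules}
  \begin{gathered}
    \nabla c=M\lambda\nabla F,\qquad \nabla M=\sigma M\lambda\nabla F,\qquad
    \nabla\sigma=-\tfrac12(1-\sigma^2)\lambda\nabla F,\\
    \nabla f'=-\tfrac14(\sigma+\beta)f'\lambda\nabla F,\qquad
    \nabla\lambda=\tfrac14(\beta-3\sigma)\lambda^2\nabla F.
  \end{gathered}
\end{equation}
Introduce the vector fields
\begin{align*}
  j=\frac{\nabla(f'\Delta F)}{f'}=\nabla\Delta F-\tfrac14(\sigma+\beta)\lambda\Delta F\,\nabla F,
  \qquad
  Z=\nabla^2F\,\nabla F-\tfrac14\sigma k\nabla F,
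\end{align*}
and put $Q=\dv Z-j\cdot\nabla F$.
On $\{\nabla F=0\}$, the quantities $N$, $Z$ and $Q$ vanish a.e.
Elsewhere, let $e=\nabla F/|\nabla F|$ and $F_{ee}=e\cdot\nabla^2F\,e$, and define
\begin{align*}
  a=F_{ee}-\tfrac14\sigma k,\qquad b=\Delta F-F_{ee},\qquad \varrho=|\nabla^2F|^2-F_{ee}^2-\tfrac12b^2.
\end{align*}
We have $\varrho\ge0$, because $b$ is the trace of $\nabla^2F$ on the space $e^\perp$ of dimension at most two.
\begin{lem}
  \label{lem:algebra}
  There is an $\eps_0>0$, depending only on $\beta_*$, such that a.e.\ on $P\cap\{\nabla F\neq0\}$,
  \begin{gather}
    \label{eq:pos1}
    Q\ge\eps_0N^2,\qquad Q+2a^2-\tfrac12\sigma ka\ge\eps_0N^2,\\
    \label{eq:pos2}
    Q-\tfrac12\sigma ka\ge\eps_0N^2\quad\text{wherever $(\beta-2\sigma)^2+2\beta^2\le4$}.
  \end{gather}
\end{lem}
\begin{proof}
  From \eqref{eq:rules} we get
  \begin{align*}
    \dv(\nabla^2F\,\nabla F)&=j\cdot\nabla F+|\nabla^2F|^2+\tfrac14(\sigma+\beta)k(F_{ee}+b),\\
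    \dv(\sigma k\nabla F)&=\sigma k(3F_{ee}+b)+\tfrac14(\sigma\beta-\sigma^2-2)k^2.
  \end{align*}
  Subtracting a quarter of the second line from the first gives
  \begin{align*}
    Q=\varrho+a^2+\tfrac12b^2+\tfrac14\beta k(a+b)+\tfrac18k^2.
  \end{align*}
  So each of the three expressions in the claim equals $\varrho$ plus a quadratic form
  \begin{align*}
    \ell a^2+\tfrac12b^2+\tfrac14pka+\tfrac14\beta kb+\tfrac18k^2
    =\ell\Big(a+\frac{pk}{8\ell}\Big)^2+\frac12\Big(b+\frac{\beta k}4\Big)^2+\Big(8-\frac{p^2}\ell-2\beta^2\Big)\frac{k^2}{64},
  \end{align*}
  with $(\ell,p)=(1,\beta)$, $(3,\beta-2\sigma)$ and $(1,\beta-2\sigma)$, respectively.
  In these cases, $p^2/\ell+2\beta^2$ is at most
  \begin{align*}
    3\beta_*^2<8,\qquad \tfrac13(2+\beta_*)^2+2\beta_*^2<\tfrac{192}{49}+\tfrac{200}{49}=8,\qquad\text{and}\quad 4.
  \end{align*}
  The forms are thus uniformly positive definite in $(a,b,k)$.
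  Finally, $N^2\le2(\varrho+a^2+b^2+k^2)$.
\end{proof}
The extra terms in Lemma \ref{lem:algebra} come from the weights $z:=|\nabla F|^2/M$ and $M^{-1/2}$.
Indeed, $Z\cdot\nabla F=a|\nabla F|^2$ and $\nabla z=\frac2M(Z-\frac14\sigma k\nabla F)$, so that
\begin{align}
  \label{eq:weights}
  \nabla z\cdot Z\ge z\big(2a^2-\tfrac12\sigma ka\big),\qquad
  \nabla M^{-1/2}\cdot Z=-\tfrac12M^{-1/2}\sigma ka.
\end{align}
\begin{lem}
  \label{lem:parts}
  Let $\theta=\min(z,L)$ or $\theta=\min(M^{-1/2},L)$, where $L>0$.
  For each $\eps>0$, there is a $C_\eps$, independent of $c$ and $L$, such that
  \begin{align}
    \label{eq:parts}
    \int_P(\theta Q+\nabla\theta\cdot Z)\dd x
    \le\int_P\theta\big(-j\cdot\nabla F+\eps N^2+C_\eps|\nabla F|^2\big)\dd x.
  \end{align}
\end{lem}
\begin{proof}
  Write $\zeta_\delta$ for $\zeta_\delta(c)$.
  By \eqref{eq:cutoff} and \eqref{eq:rules},
  \begin{align}
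    \label{eq:size}
    |Z|\le CN|\nabla F|,\quad |Q|\le CN^2,\quad |\nabla\theta||\nabla F|\le C\theta N,\quad
    |\nabla\zeta_\delta||\nabla F|\le Ck\,\mathbf 1_{\{M\le2\delta\}}.
  \end{align}
  Moreover, $|j\cdot\nabla F|\le\sqrt M|\nabla(f'\Delta F)|\sqrt{k/f'}$.
  As $\theta\le L$, all terms in \eqref{eq:parts} are integrable.

  The support of $\zeta_\delta$ is a compact subset of $P$.
  Near it, $\nabla F$ is bounded, and $\theta$ and $Z$ are of class $H^1$.
  The divergence theorem for $\zeta_\delta\theta Z$ yields
  \begin{align}
    \label{eq:gauss}
    \int_P\zeta_\delta\big(\theta Q+\nabla\theta\cdot Z+\theta j\cdot\nabla F\big)\dd x
    =\int_{\partial\Omega}\zeta_\delta\theta\,\nml\cdot\nabla^2F\,\nabla F\dd\mathcal H^{d-1}
    -\int_P\theta\nabla\zeta_\delta\cdot Z\dd x.
  \end{align}
  The last integral is bounded by $CL\int_{\{0<M\le2\delta\}}N^2\dd x$, which tends to zero with $\delta$.
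  On $\partial\Omega\cap P$, differentiate $\nml\cdot\nabla F=0$ in the tangential direction $\nabla F$.
  This gives $|\nml\cdot\nabla^2F\,\nabla F|\le C|\nabla F|^2$.
  By the trace embedding $W^{1,1}(\Omega)\to L^1(\partial\Omega)$ and \eqref{eq:size}, the boundary integral is at most
  \begin{align*}
    C\big\|\zeta_\delta\theta|\nabla F|^2\big\|_{W^{1,1}}
    \le C\int_P\theta|\nabla F|\big(|\nabla F|+N\big)\dd x
    \le\int_P\theta\big(\eps N^2+C_\eps|\nabla F|^2\big)\dd x.
  \end{align*}
  Now let $\delta\downarrow0$ in \eqref{eq:gauss}, using dominated convergence.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prp:third}]
  Take $\theta=\min(z,L)$, and let $I_L=\int_P\theta N^2\dd x<\infty$.
  We have $\theta Q+\nabla\theta\cdot Z\ge\eps_0\theta N^2$.
  On $\{z\ge L\}$, where $\nabla\theta=0$ a.e., this is the first inequality in \eqref{eq:pos1}.
  On $\{z<L\}$, it follows from the second one and \eqref{eq:weights}.

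  Next, $M\theta\le|\nabla F|^2$ implies $|\theta j\cdot\nabla F|\le\sqrt M|\nabla(f'\Delta F)|\,\sqrt\theta\,k$.
  Further, for each $\eps'>0$,
  \begin{align*}
    \theta|\nabla F|^2\le\eps'\theta k^2+(\eps')^{-2}M^3(f')^4.
  \end{align*}
  The first term on the right suffices where $\lambda^2|\nabla F|^2\ge1/\eps'$,
  and the second suffices elsewhere because $\theta\le z$.
  By Lemma \ref{lem:f}, $M^3(f')^4$ is bounded.
  With $\eps=\eps_0/4$ and $\eps'=\eps_0/(4C_\eps)$, Lemma \ref{lem:parts} gives
  \begin{align*}
    \frac{\eps_0}2I_L\le\cD(c)^{1/2}I_L^{1/2}+C.
  \end{align*}
  Hence $I_L\le C(1+\cD(c))$, and $L\uparrow\infty$ yields the same bound for $\int_PzN^2\dd x$.
  The remaining term in $\cR$ satisfies $M(f')^2|\nabla\Delta F|^2\le2M|\nabla(f'\Delta F)|^2+CzN^2$, by definition of $j$.
\end{proof}
Since $1/f'$ is bounded, the definition of $\cR$ and H\"older's inequality imply
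\begin{align}
  \label{eq:lower}
  \int_P\frac{|\nabla c|^6}{M^3}\dd x\le C\cR(c),\qquad \int_P\frac{|\nabla c|^2}M\dd x\le C\cR(c)^{1/3}.
\end{align}
We shall use the proposition in the following form, where $S(r)=r\log r+(1-r)\log(1-r)$.
\begin{cor}
  \label{cor:third}
  Let $0\le\tau\le1$ and $F=f(c)\in\Hn$.
  Suppose that $\mu_1,\mu_2\in W^{1,1}_{\rm loc}(P\cap\Omega)$ and $w_1,w_2\in L^2(\Omega;\R^d)$ satisfy
  \begin{align}
    \label{eq:EL}
    \mu_1-\mu_2=-f'\Delta F+V'(c)+\tau S'(c),\qquad w_i=\sqrt{c_i}\,\nabla\mu_i\qquad\text{on $P$}.
  \end{align}
  Then $\cR(c)+\int_P|(\mu_1-\mu_2)\nabla c|^2\dd x\le C(1+\|w\|^2)$.
\end{cor}
\begin{proof}
  As $S''=1/M$, we have
  \begin{align*}
    \sqrt M\,\nabla(f'\Delta F)=\sqrt{c_1}\,w_2-\sqrt{c_2}\,w_1+\big(MV''(c)+\tau\big)\frac{\nabla c}{\sqrt M}.
  \end{align*}
  Since $|\nabla c|^2/M=k/f'$ is integrable, $\cD(c)$ is finite.
  Proposition \ref{prp:third} and \eqref{eq:lower} show that $\cR(c)$ is finite,
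  and that $\cR(c)\le C(1+\|w\|^2+\cR(c)^{1/3})$.
  This bounds $\cR(c)$.
  For the other term, use $|(\mu_1-\mu_2)\nabla c|\le|\Delta F||\nabla F|+C|\nabla c|/\sqrt M$.
\end{proof}

\section{Time-discrete approximation and its convergence}
\label{sct:mm}
Here we prove part (a).
If $c^0\equiv0$ or $c^0\equiv1$, then $c\equiv c^0$, $\mu_1=V'(c^0)$, $\mu_2=0$ is a solution.
So assume that the mean of $c^0$ lies in $(0,1)$.
We use the minimizing movement scheme \cite{JKO} in the metric of \cite{CMN,CM}, with a small mixing entropy added.
Given $\tau\in(0,1]$, let $c^n$, for $n=1,2,\ldots$, minimize
\begin{align}
  \label{eq:JKO}
  c\mapsto\frac1{2\tau}\dst(c,c^{n-1})^2+\nrg(c)+\tau\int_\Omega S(c)\dd x
\end{align}
among all $c:\Omega\to[0,1]$ with the same mean as $c^0$.
Minimizers exist: with respect to $L^2(\Omega)$, the energy $\nrg$ is lower semi-continuous with compact sublevels,
and the other two terms are continuous.
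\begin{lem}
  \label{lem:step}
  For each $n\ge1$, the function $c^n$ is bounded away from $0$ and $1$, and $f(c^n)\in\Hn$.
  There are Kantorovich potentials $\varphi_i^n$ from $c_i^n$ to $c_i^{n-1}$ such that
  $c^n$, $\mu_i^n:=-\varphi_i^n/(m_i\tau)$ and $w_i^n:=\sqrt{c_i^n}\,\nabla\mu_i^n$ satisfy \eqref{eq:EL} on $\Omega$,
  and $\bar\mu^n:=c_1^n\mu_1^n+c_2^n\mu_2^n$ has zero mean.
\end{lem}
\begin{proof}
  Write $c=c^n$. In this proof, constants may depend on $c$ and $\tau$.
  Since $c\in H^1$ and $\Omega$ is connected, $\{0<c<1\}$ has positive measure.
  Fix $\psi\in C_c^\infty((0,1))$ with $\int_\Omega\psi(c)\dd x=1$.
  For small $\delta>0$, put
  \begin{align*}
    c_\delta=\min\big(\max(c,\delta),1-\delta\big),\qquad
    e_\delta=\|c-c_\delta\|_{L^1},\qquad s=\int_\Omega(c-c_\delta)\dd x.
  \end{align*}
  Then $|s|\le e_\delta\le\delta|\Omega|$, and $\hat c=c_\delta+s\psi(c)$ is a competitor in \eqref{eq:JKO}.
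  Smoothness of $f$ near the support of $\psi$ gives $|\nabla f(\hat c)|\le(1+C|s|)|\nabla f(c)|$,
  and we have $\|\hat c-c\|_{L^1}\le Ce_\delta$.
  So on replacing $c$ by $\hat c$, the first two terms in \eqref{eq:JKO} increase by at most $Ce_\delta$.
  By convexity of $S$,
  \begin{align*}
    \int_\Omega\big[S(\hat c)-S(c)\big]\dd x\le\big(C-|S'(\delta)|\big)e_\delta.
  \end{align*}
  As $|S'(\delta)|\to\infty$, minimality forces $e_\delta=0$ for small $\delta$.

  We may now vary $c$ in any direction $\eta\in H^1\cap L^\infty$ of zero mean.
  By \eqref{eq:firstvar},
  \begin{align*}
    \int_\Omega\nabla F\cdot\nabla(f'\eta)\dd x=\int_\Omega\big[\mu_1^n-\mu_2^n-V'(c)-\tau S'(c)\big]\eta\dd x.
  \end{align*}
  Add a constant to $\varphi_1^n$ so that this holds for $\eta\equiv1$ as well.
  Then shift $\mu_1^n$ and $\mu_2^n$ by a common constant to normalize $\bar\mu^n$.
  Since $\eta\mapsto f'\eta$ is a bijection of $H^1\cap L^\infty$,
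  the function $F$ solves a homogeneous Neumann problem with bounded right-hand side.
  Thus $F\in\Hn$, and \eqref{eq:EL} holds.
\end{proof}
Let $c^\tau,F^\tau,\mu_i^\tau,\bar\mu^\tau,w_i^\tau$ be the interpolations
that take the $n$th value on $((n-1)\tau,n\tau]$, with $c^\tau(0)=c^0$.
\begin{lem}
  \label{lem:bounds}
  For each $T>0$, the following are bounded independently of $\tau$:
  $F^\tau$ in $L^\infty(0,T;H^1)\cap L^2(0,T;\Hn)$,
  and $w_i^\tau$, $\bar\mu^\tau$, $\nabla c^\tau/\sqrt{M(c^\tau)}$ in $L^2(\Omega_T)$.
  Moreover, $\dst(c^\tau(t),c^\tau(t'))^2\le2(\nrg(c^0)+|\Omega|)(|t-t'|+\tau)$.
\end{lem}
\begin{proof}
  Compare $c^n$ with $c^{n-1}$ in \eqref{eq:JKO}, sum over the steps, and use $-1\le S\le0$:
  \begin{align*}
    \nrg(c^n)+\sum_{l=1}^n\frac{\dst(c^l,c^{l-1})^2}{2\tau}\le\nrg(c^0)+|\Omega|.
  \end{align*}
  By \eqref{eq:push}, $\dst(c^l,c^{l-1})^2=\tau^2\sum_im_i\|w_i^l\|^2$.
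  This bounds $F^\tau$ in $L^\infty(0,T;H^1)$ and $w_i^\tau$ in $L^2(\Omega_T)$.
  The last claim follows from the triangle and Cauchy-Schwarz inequalities.
  Corollary \ref{cor:third} now bounds $\int_0^T\cR(c^\tau)\dd t$, and also the $L^2(\Omega_T)$-norm of
  \begin{align*}
    \nabla\bar\mu^\tau=\sqrt{c_1^\tau}\,w_1^\tau+\sqrt{c_2^\tau}\,w_2^\tau+(\mu_1^\tau-\mu_2^\tau)\nabla c^\tau.
  \end{align*}
  The remaining bounds follow from Poincar\'e's inequality, from \eqref{eq:lower}, and from
  \[
    \|\Delta F^\tau\|^2=-\int_\Omega\nabla F^\tau\cdot\nabla\Delta F^\tau\dd x
    \le\cR(c^\tau)^{1/2}\Big(\int_\Omega\frac{|\nabla c^\tau|^2}{M(c^\tau)}\dd x\Big)^{1/2}\le C\cR(c^\tau)^{2/3}.
    \qedhere
  \]
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
  The curves $c^\tau$ take values in a compact subset of $L^2(\Omega)$.
  On this set, $\dst$ is a continuous metric and hence induces the $L^2$-topology.
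  By Lemma \ref{lem:bounds} and the Arzel\`a-Ascoli theorem for asymptotically equicontinuous curves \cite[Proposition 3.3.1]{AGS},
  there is a sequence $\tau\downarrow0$ along which $c^\tau(t)\to c(t)$ in $L^2$ for every $t\ge0$.
  The limit is continuous, and $c(0)=c^0$.

  It follows that $F^\tau\to F=f(c)$ strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;\Hn)$,
  hence strongly in $L^2(0,T;H^1)$. Also $F\in L^\infty(0,T;H^1)$.
  Passing to a subsequence, $c^\tau$ and $\nabla F^\tau$ converge a.e.,
  and $\bar\mu^\tau\rightharpoonup\bar\mu$, $w_i^\tau\rightharpoonup w_i$ in $L^2(\Omega_T)$ for all $T$.
  Then $\nabla c^\tau=\nabla F^\tau/f'(c^\tau)$ converges to $\nabla c$ a.e.;
  outside of $P$, this is because $\nabla F=0$ and $1/f'$ is bounded.
  As $|\nabla c^\tau|\le C|\nabla F^\tau|$, it also converges in $L^2(\Omega_T)$.

  Define $\mu_1,\mu_2$ by \eqref{eq:mu}, and redefine $w_i$ as zero on $\{c_i=0\}$.
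  Omitting the index $\tau$ on the functions, we have for the approximations that
  \begin{align*}
    c_1\mu_1&=c_1\bar\mu-Mf'\Delta F+M\big(V'(c)+\tau S'(c)\big),\\
    \mu_1\nabla c_1&=\bar\mu\nabla c-c_2\Delta F\nabla F+c_2\big(V'(c)+\tau S'(c)\big)\nabla c.
  \end{align*}
  The terms with the factor $\tau$ vanish in the limit, since $|S'|\le C/\sqrt M$.
  By Lemma \ref{lem:f}, $Mf'$ extends continuously to $[0,1]$.
  So each of the other terms is a product of a weakly and a strongly convergent factor in $L^2(\Omega_T)$.
  The same is true for the second phase, and for $\sqrt{c_i}\,w_i$.
  Hence \eqref{eq:flux} passes to the limit.

  Finally, \eqref{eq:push} and Taylor's formula give, for $\xi\in C_c^\infty(\R^d)$,
  \begin{align*}
    \left|\int_\Omega(c_i^n-c_i^{n-1})\xi\dd x+\tau m_i\int_\Omega\sqrt{c_i^n}\,w_i^n\cdot\nabla\xi\dd x\right|
    \le C\tau^2\|\nabla^2\xi\|_{L^\infty(\R^d)}\|w_i^n\|^2.
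  \end{align*}
  Extend the test function in \eqref{eq:cont} to $\R^d$, insert $\xi(n\tau,\cdot)$, and sum by parts in $n$.
  The errors add up to $O(\tau)$, and \eqref{eq:cont} follows.
\end{proof}

\section{Regularity of weak solutions and the energy identity}
\label{sct:energy}
Let an arbitrary weak solution be given.
\begin{proof}[Proof of \eqref{eq:reg}]
  At a.e.\ $t$, the identity \eqref{eq:flux} says that $c_i\mu_i\in W^{1,1}(\Omega)\subset L^{3/2}(\Omega)$.
  Locally on $P$, we may multiply by $1/c_i\in W^{1,6}$.
  This shows that $\mu_i\in W^{1,1}_{\rm loc}(P\cap\Omega)$ and $w_i=\sqrt{c_i}\nabla\mu_i$ on $P$.
  Summation of \eqref{eq:flux} over $i$ gives
  \begin{align}
    \label{eq:gradbar}
    \nabla\bar\mu=\sqrt{c_1}\,w_1+\sqrt{c_2}\,w_2+\nu\nabla c\quad\text{a.e.\ on $\Omega$}.
  \end{align}
  As $\nabla c=0$ a.e.\ outside of $P$, Corollary \ref{cor:third} with $\tau=0$ yields \eqref{eq:reg}.
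\end{proof}
For the energy identity, we cut off the gradient energy near the pure phases.
Let $f_\delta$ be a primitive of $\zeta_\delta f'$, and put
\begin{align*}
  F_\delta=f_\delta(c),\qquad \nu_\delta=-f_\delta'(c)\Delta F_\delta+V'(c),\qquad
  \nrg_\delta(c)=\int_\Omega\Big[\frac12|\nabla F_\delta|^2+V(c)\Big]\dd x.
\end{align*}
At a.e.\ $t$, we have $F_\delta\in H^3\cap\Hn$,
with $\nabla F_\delta=\zeta_\delta\nabla F$ and $\Delta F_\delta=\zeta_\delta\Delta F+M\zeta_\delta'k$.
By \eqref{eq:cutoff}, \eqref{eq:rules} and $|\nabla k|\le C\lambda|\nabla F|N$,
the following bounds hold on $P$, uniformly in $\delta$:
\begin{align}
  \label{eq:Fdelta}
  |\Delta F_\delta|\le CN,\qquad |\nabla\Delta F_\delta|\le C\big(|\nabla\Delta F|+\lambda|\nabla F|N\big).
\end{align}
\begin{lem}
  \label{lem:chain}
  For all $\delta>0$ and $t\ge0$, one has
  $\nrg_\delta(c(t))-\nrg_\delta(c(0))=\int_0^t\langle\partial_tc,\nu_\delta\rangle\dd t'$.
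\end{lem}
\begin{proof}
  The contribution of $V$ is covered by \eqref{eq:chain}.
  Let $\mathcal X=L^2(0,T;H^1)\cap L^3(\Omega_T)$.
  Since $\Delta F_\delta$ vanishes on $\{M<\delta\}$, the bounds \eqref{eq:reg} and \eqref{eq:Fdelta} show that
  $\Delta F_\delta\in L^2(0,T;H^1)$ and $\Delta F_\delta\nabla F_\delta\in L^2(\Omega_T)$.
  From
  \begin{align*}
    \int_\Omega|\Delta F_\delta|^3\dd x=-2\int_\Omega|\Delta F_\delta|\,\nabla F_\delta\cdot\nabla\Delta F_\delta\dd x
  \end{align*}
  we conclude that $\Delta F_\delta\in\mathcal X$.
  By \eqref{eq:chain} and \eqref{eq:dual},
  \begin{align*}
    \langle\partial_tF_\delta,\xi\rangle
    =-m_1\int_\Omega\sqrt{c_1}\,w_1\cdot\big(f_\delta'(c)\nabla\xi+\xi f_\delta''(c)\nabla c\big)\dd x.
  \end{align*}
  As $\nabla c\in L^6(\Omega_T)$ by \eqref{eq:lower},
  this gives $\partial_tF_\delta\in L^2(0,T;(H^1)')+L^{3/2}(\Omega_T)=\mathcal X'$.

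  Reflect $F_\delta$ evenly at $t=0$, and let $G_\eps$ be its mollification in time.
  Then $\Delta G_\eps\to\Delta F_\delta$ in $\mathcal X$ and $\partial_tG_\eps\to\partial_tF_\delta$ in $\mathcal X'$.
  The identity $\frac12\ddt\|\nabla G\|^2=-\langle\partial_tG,\Delta G\rangle$ for $G=G_\eps-G_{\eps'}$,
  together with the convergence of $G_\eps$ in $L^2(0,T;H^1)$, shows that $\nabla G_\eps$ converges in $C([0,T];L^2)$.
  The limit is $\nabla F_\delta(t)$ at every $t$, because $F_\delta\in C([0,T];L^2)$.
  Now integrate the same identity for $G=G_\eps$ over $(0,t)$, and let $\eps\downarrow0$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
  We distribute $\nu_\delta$ on the two phases as in \eqref{eq:mu}.
  Let $\mu_{1,\delta}=\bar\mu+c_2\nu_\delta$ and $\mu_{2,\delta}=\bar\mu-c_1\nu_\delta$, which lie in $H^1$ at a.e.\ $t$.
  Since $\partial_tc_2=-\partial_tc_1$, equation \eqref{eq:dual} gives
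  \begin{align*}
    \langle\partial_tc,\nu_\delta\rangle=\sum_i\langle\partial_tc_i,\mu_{i,\delta}\rangle
    =-\sum_im_i\int_\Omega w_i\cdot\sqrt{c_i}\,\nabla\mu_{i,\delta}\dd x.
  \end{align*}
  We claim that $\sqrt{c_i}\nabla\mu_{i,\delta}\to w_i$ in $L^2(\Omega_T)$ as $\delta\downarrow0$.
  Outside of $P$, we have $\sqrt{c_i}\nabla\mu_{i,\delta}=\sqrt{c_i}\nabla\bar\mu=w_i$ a.e., by \eqref{eq:gradbar}.
  On $\{M>2\delta\}$, we have $\mu_{i,\delta}=\mu_i$.
  So the convergence holds a.e.
  By \eqref{eq:rules} and \eqref{eq:Fdelta}, we have on $P$ that
  \begin{align*}
    \sqrt{c_i}\,|\nabla\mu_{i,\delta}|
    &\le|\nabla\bar\mu|+\sqrt M|\nabla\nu_\delta|+|\nu_\delta\nabla c|\\
    &\le|\nabla\bar\mu|+C\Big(\sqrt Mf'|\nabla\Delta F|+\frac{|\nabla F|N}{\sqrt M}+|\nabla c|\Big).
  \end{align*}
  The right-hand side is square integrable in space and time by \eqref{eq:reg}, which proves the claim.

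  At every $t$, we have $F(t)\in H^1$ by weak continuity, and hence $\nrg_\delta(c(t))\to\nrg(c(t))$.
  So Lemma \ref{lem:chain} yields \eqref{eq:EI}.
  In particular, $t\mapsto\|\nabla F(t)\|$ is bounded and continuous,
  so the weakly continuous curve $F$ is strongly continuous in $H^1$.
  Finally, testing \eqref{eq:dual} with $\xi=c(t)-c(t')$ and integrating from $t'$ to $t$ gives
  $\|c(t)-c(t')\|^2\le C\nrg(c(0))|t-t'|^{1/2}$.
\end{proof}

\section{Further estimates for de Gennes' energy}
\label{sct:dG}
From now on, $f$ is given by \eqref{eq:dG}.
With $A(r)=\kappa_1(1-r)+\kappa_2r$, which is positive on $[0,1]$, we have
\begin{align}
  \label{eq:A}
  M(f')^2=A,\qquad \lambda=(AM)^{-1/2},\qquad \beta=\sigma-2MA'/A.
\end{align}
For a given weak solution, put $u_i=\sqrt{c_i}$, $V_1=V'(c)$ and $V_2=0$, and define the pressure
\begin{align*}
  \pi=\bar\mu+2\kappa_1u_1\Delta u_1+2\kappa_2u_2\Delta u_2-cV'(c).
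\end{align*}
Quotients with a power of $u_i$ in the denominator are read as zero on $\{u_i=0\}$.
The next lemma completes the proof of part (b).
\begin{lem}
  \label{lem:H3}
  At a.e.\ $t$, we have $u_i\in H^3\cap\Hn$, and
  \begin{gather}
    \label{eq:H3}
    \|F\|_{H^3}^2+\|u_i\|_{H^3}^2+\int_\Omega\frac{|\nabla u_i|^6}{u_i^4}\dd x+\|\nabla\pi\|^2\le C\big(1+\|w\|^2\big),\\
    \label{eq:strong}
    u_iw_i=c_i\nabla(\pi+V_i)-2\kappa_i\big(u_i\nabla\Delta u_i-\Delta u_i\nabla u_i\big)\quad\text{a.e.\ on $\Omega$}.
  \end{gather}
\end{lem}
\begin{proof}
  The functions $\zeta_\delta(c)\Delta F\in H^1$ converge to $\Delta F$ in $L^2$.
  By \eqref{eq:cutoff} and \eqref{eq:A}, their gradients are bounded in $L^2$ by $C\cR(c)^{1/2}$.
  Hence $\|F\|_{H^3}^2\le C(1+\cR(c))$.

  The map $\vartheta\mapsto f(\sin^2\vartheta)$ has the smooth and positive derivative $2\sqrt{A(\sin^2\vartheta)}$
  on the closed interval where $\sin\vartheta$ increases from $0$ to $1$.
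  So $u_1=\sin\vartheta$ and $u_2=\cos\vartheta$ are smooth functions of $F\in[f(0),f(1)]$.
  Consequently $u_i\in H^3\cap\Hn$, and since $|\nabla F|^2\le Ck$,
  \begin{align}
    \label{eq:uF}
    |\nabla u_i|\le C|\nabla F|,\qquad |\nabla^2u_i|\le CN,\qquad |\nabla^3u_i|\le C\big(|\nabla^3F|+|\nabla F|N\big)
  \end{align}
  on $P$. These derivatives vanish a.e.\ elsewhere.
  With $u_i^2\ge M$ and \eqref{eq:reg}, this implies \eqref{eq:H3}.

  On $P$, the chain rule gives $f'\Delta F=2\kappa_1\Delta u_1/u_1-2\kappa_2\Delta u_2/u_2$.
  Therefore $\mu_i=\pi+V_i-2\kappa_i\Delta u_i/u_i$ by \eqref{eq:mu}, and \eqref{eq:strong} follows on $P$.
  Outside of $P$, both sides of \eqref{eq:strong} equal $c_i\nabla\bar\mu$ a.e., see \eqref{eq:gradbar}.
\end{proof}
To differentiate the Hellinger distance, we need one more integrability property.
It corresponds to the regularity of the fourth root of the density in \cite{F,MSS}.
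\begin{lem}
  \label{lem:extra}
  The functions $\displaystyle\frac{|\Delta u_i|^2}{u_i}+\frac{|\nabla u_i|^4}{u_i^3}$ are integrable on $\Omega_T$ for each $T>0$.
\end{lem}
\begin{proof}
  By \eqref{eq:A} and \eqref{eq:uF}, it suffices to show that $\int_0^T\int_PM^{-1/2}N^2\dd x\dd t$ is finite.
  Let $\theta=\min(M^{-1/2},L)$.
  By \eqref{eq:A}, $(\beta-2\sigma)^2+2\beta^2\to3$ as $M\to0$, so \eqref{eq:pos2} applies on some set $\{0<M<M_0\}$.
  On the rest of $P$, we have $\theta\le M_0^{-1/2}$.
  Together with \eqref{eq:pos1}, \eqref{eq:weights} and \eqref{eq:size}, this gives
  $\theta Q+\nabla\theta\cdot Z\ge\eps_0\theta N^2-CN^2$ on $P$.
  Further, $-j\cdot\nabla F=\nabla\nu\cdot\nabla c-V''(c)|\nabla c|^2$ and $\theta|\nabla F|^2\le Ck$.
  Lemma \ref{lem:parts} thus yields, uniformly in $L$,
  \begin{align}
    \label{eq:extra}
    \frac{\eps_0}2\int_P\theta N^2\dd x\le\int_P\theta\,\nabla\nu\cdot\nabla c\dd x+C\big(1+\|F\|_{H^2}^2\big).
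  \end{align}
  Regard $\theta$ as a function of $r\in(0,1)$.
  Define $\Phi\in C^2([0,1])$ by $r\Phi''(r)=\zeta_\delta(r)\theta(r)$ and $\Phi(\frac12)=\Phi'(\frac12)=0$.
  Then $0\le\Phi\le\int_0^1M^{-1/2}\dd r<\infty$.
  Since $\zeta_\delta\theta$ is invariant under $r\mapsto1-r$, equations \eqref{eq:chain} and \eqref{eq:dual} give
  \begin{align*}
    \int_0^T\!\!\int_P\zeta_\delta\theta\,\nabla\nu\cdot\nabla c\dd x\dd t
    =\sum_i\frac1{m_i}\int_\Omega\big[\Phi(c_i(0))-\Phi(c_i(T))\big]\dd x\le C.
  \end{align*}
  We may let $\delta\downarrow0$, because $\sqrt M\nabla\nu$ and $\nabla c/\sqrt M$ are square integrable in space and time.
  Now integrate \eqref{eq:extra} in time, and let $L\uparrow\infty$.
\end{proof}

\section{Stability in the plane and conclusion of the proof of Theorem \ref{thm:main}}
\label{sct:unique}
Let $d=2$, and consider two weak solutions.
Quantities that belong to the second one carry a tilde, except that we write $v_i=\sqrt{\tilde c_i}$.
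Put
\begin{align*}
  h_i=u_i-v_i,\qquad s_i=u_i+v_i,\qquad B_i=s_i\nabla h_i-h_i\nabla s_i=2(v_i\nabla u_i-u_i\nabla v_i).
\end{align*}
The field $B_i$ is tangential at $\partial\Omega$,
and $\dv B_i=2(v_i\Delta u_i-u_i\Delta v_i)$ vanishes a.e.\ on $\{u_iv_i=0\}$.
So we can write $\dv B_i=s_iY_i$, with $Y_i=0$ on that set.
\begin{lem}
  \label{lem:hell}
  The function $t\mapsto\|h_i\|^2$ is locally absolutely continuous, and at a.e.\ $t$,
  \begin{align}
    \label{eq:hell}
    \frac1{m_i}\ddt\|h_i\|^2+2\kappa_i\|Y_i\|^2
    \le-\frac12\int_\Omega\nabla\big(\pi-\tilde\pi+V_i-\tilde V_i\big)\cdot B_i\dd x.
  \end{align}
\end{lem}
\begin{proof}
  We put $\Pi=\pi+V_i$ and drop the index $i$.
  For $0<\eps\le1$, let $u_\eps=\sqrt{u^2+\eps}$, $v_\eps=\sqrt{v^2+\eps}$ and $\psi=v_\eps/u_\eps\in\Hn$.
  By \eqref{eq:chain} and \eqref{eq:dual},
  \begin{align}
    \label{eq:helleps}
    \frac1m\ddt\|u_\eps-v_\eps\|^2=\int_\Omega uw\cdot\nabla\psi\dd x+\int_\Omega v\tilde w\cdot\nabla\frac1\psi\dd x.
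  \end{align}
  Insert \eqref{eq:strong} and integrate by parts:
  \begin{align}
    \label{eq:half}
    \int_\Omega uw\cdot\nabla\psi\dd x
    =\int_\Omega\Big[u^2\nabla\psi\cdot\nabla\Pi+2\kappa\big(\Delta u\,\Delta(u\psi)-\psi|\Delta u|^2\big)\Big]\dd x.
  \end{align}
  With $g_\eps(r)=r/\sqrt{r^2+\eps}$, we have $u\psi=g_\eps(u)v_\eps$ and $\nabla v_\eps=g_\eps(v)\nabla v$. Therefore,
  \begin{align*}
    u^2\nabla\psi&=g_\eps(u)g_\eps(v)\,u\nabla v-g_\eps(u)^3v_\eps\nabla u,\\
    \Delta(u\psi)&=g_\eps(u)\big[g_\eps(v)\Delta v+g_\eps'(v)|\nabla v|^2\big]
                   +2g_\eps'(u)g_\eps(v)\nabla u\cdot\nabla v
                   +v_\eps\big[g_\eps'(u)\Delta u+g_\eps''(u)|\nabla u|^2\big].
  \end{align*}
  For $r>0$, the quantities $g_\eps(r)$, $rg_\eps'(r)$ and $r^2g_\eps''(r)$ are uniformly bounded,
  and they converge to $1$, $0$ and $0$ as $\eps\downarrow0$.
  Hence the integrand in \eqref{eq:half} converges a.e.\ to
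  \begin{align*}
    (u\nabla v-v\nabla u)\cdot\nabla\Pi+2\kappa\Big(\Delta u\,\Delta v-\frac vu|\Delta u|^2\Big).
  \end{align*}
  By Young's inequality, it is dominated by a multiple of
  \begin{align*}
    \big(|\nabla u|+|\nabla v|\big)|\nabla\Pi|
    +\frac{|\Delta u|^2}u+\frac{|\nabla u|^4}{u^3}+\frac{|\Delta v|^2}v+\frac{|\nabla v|^4}{v^3},
  \end{align*}
  which is integrable on $\Omega_T$ by Lemmas \ref{lem:H3} and \ref{lem:extra}.
  The second integral in \eqref{eq:helleps} is treated symmetrically.
  Passing to the limit in the time-integrated form of \eqref{eq:helleps}, we obtain
  \begin{align*}
    \frac1m\ddt\|h\|^2=-\frac12\int_\Omega\nabla(\Pi-\tilde\Pi)\cdot B\dd x
    -2\kappa\int_{\{uv>0\}}\frac{(v\Delta u-u\Delta v)^2}{uv}\dd x.
  \end{align*}
  The last integrand is at least $Y^2$, because $4uv\le s^2$.
\end{proof}
It remains to estimate the right-hand side of \eqref{eq:hell}.
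Fix a time at which \eqref{eq:dual} and the conclusions of Lemmas \ref{lem:H3} and \ref{lem:hell} hold, and let
\begin{align*}
  K=\big(1+\|w\|^2+\|\tilde w\|^2\big)^{1/2},\qquad X=\|h_1\|+\|h_2\|,\qquad
  \Gamma=KX,\qquad \Sigma=\Gamma+\|Y_1\|+\|Y_2\|.
\end{align*}
Note that $X\le\Gamma\le\Sigma$.
By \eqref{eq:H3} and Lemma \ref{lem:point} in the appendix, applied to $u_i$ and $v_i$,
\begin{align}
  \label{eq:point}
  |\nabla u_i|+|\nabla s_i|\le C\sqrt{Ks_i}\quad\text{on $\Omega$}.
\end{align}
In particular, $\sqrt{s_i}$ is Lipschitz, with $|\nabla\sqrt{s_i}|\le C\sqrt K$.
\begin{lem}
  \label{lem:diff}
  For $i=1,2$,
  \begin{gather}
    \label{eq:diff1}
    \big\||\nabla s_i||\nabla h_i|\big\|+\|h_i\Delta s_i\|\le C(\Gamma\Sigma)^{1/2},\\
    \label{eq:diff2}
    \|c_i-\tilde c_i\|_{H^2}\le C\Sigma,\qquad \|c_i-\tilde c_i\|_{L^\infty}\le C(X\Sigma)^{1/2}.
  \end{gather}
\end{lem}
\begin{proof}
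  We drop the index $i$.
  From $s\nabla h=B+h\nabla s$, an integration by parts, and \eqref{eq:point},
  \begin{align*}
    \|\sqrt s\,\nabla h\|^2=\int_\Omega\big[-hsY+h\nabla s\cdot\nabla h\big]\dd x
    \le2X\|Y\|+C\sqrt KX\|\sqrt s\,\nabla h\|.
  \end{align*}
  Thus $\|\sqrt s\,\nabla h\|^2\le CX\Sigma$.
  By \eqref{eq:point}, this bounds the first term in \eqref{eq:diff1}.
  Next, the planar embedding $W^{1,1}\subset L^2$ gives
  \begin{align*}
    \|\sqrt s\,h^2\|\le C\big(X\|\sqrt s\,\nabla h\|+\sqrt KX^2\big)\le CX^{3/2}\Sigma^{1/2}.
  \end{align*}
  Integrate by parts again, and use $\|\nabla\Delta s\|\le CK$:
  \begin{align*}
    \|h\Delta s\|^2&=-\int_\Omega\nabla s\cdot\big(2h\Delta s\,\nabla h+h^2\nabla\Delta s\big)\dd x\\
                   &\le C(\Gamma\Sigma)^{1/2}\|h\Delta s\|+CK^{3/2}\|\sqrt s\,h^2\|
                     \le C(\Gamma\Sigma)^{1/2}\|h\Delta s\|+C\Gamma^{3/2}\Sigma^{1/2}.
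  \end{align*}
  This proves \eqref{eq:diff1}.
  Finally, $c_i-\tilde c_i=sh\in\Hn$ satisfies $\|sh\|\le2X$ and
  $\Delta(sh)=sY+2\nabla s\cdot\nabla h+2h\Delta s$.
  So \eqref{eq:diff2} follows from \eqref{eq:diff1}
  and Agmon's inequality $\|\cdot\|_{L^\infty}^2\le C\|\cdot\|\,\|\cdot\|_{H^2}$.
\end{proof}
\begin{lem}
  \label{lem:pressure}
  With $B=B_1+B_2$, one has
  $\big|\int_\Omega\nabla(\pi-\tilde\pi)\cdot B\dd x\big|\le C\Gamma^{1/2}\Sigma^{3/2}$.
\end{lem}
\begin{proof}
  The volume constraint gives $s_1h_1+s_2h_2=0$.
  Since $B_i=\nabla(s_ih_i)-2h_i\nabla s_i$, the derivatives of $h_i$ cancel in the sum:
  \begin{align*}
    B=-2(h_1\nabla s_1+h_2\nabla s_2).
  \end{align*}
  By \eqref{eq:point} and \eqref{eq:diff1}, $\|B\|\le C\sqrt KX$ and $\|\dv B\|\le C(\Gamma\Sigma)^{1/2}$.

  The total mobility $\mob=m_1c_1+m_2c_2$ satisfies $\mob\ge\min(m_1,m_2)$ and $|\nabla\mob|\le C\sqrt K$.
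  Let $\phi\in H^1$ solve
  \begin{align}
    \label{eq:phi}
    \int_\Omega\mob\nabla\phi\cdot\nabla\xi\dd x=\int_\Omega B\cdot\nabla\xi\dd x\quad\text{for all $\xi\in H^1$}.
  \end{align}
  As $B$ is tangential, $\phi$ solves $\Delta\phi=(\dv B-\nabla\mob\cdot\nabla\phi)/\mob$ with homogeneous Neumann conditions.
  Hence $\phi\in\Hn$, and
  \begin{align}
    \label{eq:phibound}
    \|\nabla\phi\|\le C\sqrt KX,\qquad \|\nabla^2\phi\|\le C(\Gamma\Sigma)^{1/2}.
  \end{align}
  The choice $\xi=\pi-\tilde\pi$ in \eqref{eq:phi} leads to
  \begin{align}
    \label{eq:split}
    \int_\Omega\nabla(\pi-\tilde\pi)\cdot B\dd x
    =\int_\Omega(\mob\nabla\pi-\tilde\mob\nabla\tilde\pi)\cdot\nabla\phi\dd x
    -\int_\Omega(\mob-\tilde\mob)\nabla\tilde\pi\cdot\nabla\phi\dd x.
  \end{align}
  By \eqref{eq:diff2}, \eqref{eq:H3} and \eqref{eq:phibound}, the modulus of the last integral is at most
  $C(X\Sigma)^{1/2}K^{3/2}X=C\Gamma^{3/2}\Sigma^{1/2}$.

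  For the other one, \eqref{eq:dual} shows that $m_1u_1w_1+m_2u_2w_2$ is orthogonal to $\nabla\phi$.
  Insert \eqref{eq:strong}, use the identities
  \begin{align*}
    2\big(u_i\nabla\Delta u_i-\Delta u_i\nabla u_i\big)=\nabla\Delta c_i-4\dv(\nabla u_i\otimes\nabla u_i),\qquad
    c\nabla V'(c)=\nabla\big(cV'(c)-V(c)\big),
  \end{align*}
  and integrate by parts.
  There are no boundary terms since $u_i,\phi\in\Hn$, and we find
  \begin{align*}
    \int_\Omega\mob\nabla\pi\cdot\nabla\phi\dd x
    =m_1\int_\Omega\big(cV'(c)-V(c)\big)\Delta\phi\dd x
    +\sum_im_i\kappa_i\int_\Omega\big[4\nabla u_i\cdot\nabla^2\phi\,\nabla u_i-\Delta c_i\Delta\phi\big]\dd x.
  \end{align*}
  Subtract the same identity for the second solution, and observe that
  \begin{align*}
    \nabla u_i\cdot\nabla^2\phi\,\nabla u_i-\nabla v_i\cdot\nabla^2\phi\,\nabla v_i=\nabla s_i\cdot\nabla^2\phi\,\nabla h_i.
  \end{align*}
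  By Lemma \ref{lem:diff} and \eqref{eq:phibound}, the first integral on the right of \eqref{eq:split}
  is thus bounded in modulus by $C\Sigma\|\nabla^2\phi\|\le C\Gamma^{1/2}\Sigma^{3/2}$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
  The potential contributes
  \begin{align*}
    \left|\int_\Omega\nabla(V_1-\tilde V_1)\cdot B_1\dd x\right|
    =\left|\int_\Omega\big(V'(c)-V'(\tilde c)\big)s_1Y_1\dd x\right|\le CX\Sigma.
  \end{align*}
  Sum \eqref{eq:hell} over $i$, and apply Lemma \ref{lem:pressure} and Young's inequality:
  \begin{align*}
    \ddt\sum_i\frac{\|h_i\|^2}{m_i}
    \le C\Gamma^{1/2}\Sigma^{3/2}-2\sum_i\kappa_i\|Y_i\|^2
    \le C\Gamma^2\le CK^2\sum_i\frac{\|h_i\|^2}{m_i}.
  \end{align*}
  By \eqref{eq:EI}, $\int_0^tK^2\dd t'\le t+C\nrg(c(0))+C\nrg(\tilde c(0))$.
  Gronwall's lemma gives \eqref{eq:stab}.
\end{proof}

\appendix
\section{}
The quartic gradient bound in the first lemma is a version of the inequality of Lions and Villani \cite{LV}.
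\begin{lem}
  \label{lem:f}
  Under Assumption \ref{asm}, $M^3(f')^4$ is bounded on $(0,1)$.
  If $F=f(c)\in\Hn$, then $\|k\|_{L^2(P)}\le C\|\nabla^2F\|$ and $c\in\Hn$.
\end{lem}
\begin{proof}
  By \eqref{eq:beta}, $|f''/f'|\le p/M$ with $p=(1+\beta_*)/4<3/4$.
  Integration gives $f'(r')\le(2r/r')^pf'(r)$ for $0<r'\le r\le\frac12$.
  The choice $r=\frac12$ proves the first claim on $(0,\frac12]$,
  and integration in $r'$ shows that $f(r)-f(0)\le CM(r)f'(r)$ there.
  The interval $[\frac12,1)$ is treated in the same way. Consequently,
  \begin{align*}
    \lambda\le\frac C{F-f(0)}+\frac C{f(1)-F}\quad\text{on $P$}.
  \end{align*}
  Let $u=F-f(0)$ or $u=f(1)-F$, and $\eps>0$.
  The field $|\nabla u|^2\nabla u/(u+\eps)$ is of class $W^{1,1}$ and tangential at $\partial\Omega$, so
  \begin{align*}
    \int_\Omega\frac{|\nabla u|^4}{(u+\eps)^2}\dd x
    =\int_\Omega\frac{|\nabla u|^2\Delta u+2\nabla u\cdot\nabla^2u\,\nabla u}{u+\eps}\dd x
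    \le C\|\nabla^2F\|\left(\int_\Omega\frac{|\nabla u|^4}{(u+\eps)^2}\dd x\right)^{1/2}.
  \end{align*}
  The bound on $k$ follows as $\eps\downarrow0$.
  Finally, the tangential fields $\zeta_\delta(c)\nabla F/f'$ converge to $\nabla c$ in $L^2$,
  and their gradients are bounded by $CN$, see \eqref{eq:cutoff} and \eqref{eq:rules}.
  They therefore converge weakly in $H^1$, and $c\in\Hn$.
\end{proof}
\begin{lem}
  \label{lem:point}
  Let $d=2$ and $K\ge1$.
  Suppose that $u\in H^3(\Omega)$ satisfies $0\le u\le1$ and
  \begin{align*}
    \|\nabla^3u\|^2+\int_{\{u>0\}}\frac{|\nabla u|^6}{u^4}\dd x\le K^2.
  \end{align*}
  Then $|\nabla u|^2\le CKu$ on $\Omega$.
\end{lem}
\begin{proof}
  Note that $u\in C^1(\overline\Omega)$, and let $x\in\Omega$.
  If $u(x)=0$, then $x$ is a minimum point and $\nabla u(x)=0$. So assume $u(x)>0$.

  Approximation by $(u+\eps)^{1/3}$ shows that $u^{1/3}\in W^{1,6}$, with $\|\nabla u^{1/3}\|_{L^6}\le K^{1/3}$.
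  By Morrey's inequality, $|u^{1/3}(y)-u^{1/3}(x)|\le CK^{1/3}|y-x|^{2/3}$, and so
  \begin{align*}
    u(y)\le C\big(u(x)+K|y-x|^2\big)\quad\text{for all $y\in\Omega$}.
  \end{align*}
  By the uniform interior cone property, there is an $r_0>0$, independent of $x$, such that for $0<r\le r_0$
  the set $\Omega$ contains a sector $\mathcal C_r$ with vertex $x$, radius $r$ and fixed opening angle.
  On the sector of radius one,
  $\|\nabla\eta\|_{L^\infty}\le C\|\eta\|_{H^3}\le C(\|\eta\|_{L^\infty}+\|\nabla^3\eta\|_{L^2})$ for all $\eta\in H^3$.
  Rescaling gives
  \begin{align*}
    |\nabla u(x)|\le C\Big(\frac1r\sup_{\mathcal C_r}u+r\|\nabla^3u\|\Big)\le C\Big(\frac{u(x)}r+Kr\Big).
  \end{align*}
  Choose $r=r_0\sqrt{u(x)/K}$.
\end{proof}

\end{document}
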